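\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\id}{{\rm id}}

\title[An isotopically trivial isometry of a $G_2$-manifold]
{A compact $G_2$-manifold with a non-trivial isometry isotopic to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a closed $2$-connected $7$-manifold with holonomy $G_2$ which has an isometry of order three that is smoothly isotopic to the identity. Hence the identity component of the diffeomorphism group need not act freely on torsion-free $G_2$-structures. The finite group in the comparison theorem of Crowley, Goette and Hertl can therefore be non-trivial, and Joyce's moduli space is not always a fine moduli space.
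\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

In this paper, a \emph{$G_2$-manifold} is a closed connected $7$-manifold $M$ with a torsion-free $G_2$-structure $\varphi$ whose metric has holonomy exactly $G_2$. Homology and cohomology have integer coefficients unless others are shown. The purpose of the paper is to prove Theorem \ref{main}.

An automorphism of a K3 surface is determined by its action on cohomology (\cite[Chapter VIII]{BHPV04}). In particular, only the identity is isotopic to the identity. This is one of the reasons why marked K3 surfaces have a fine moduli space. For other compact K\"ahler manifolds, isotopically trivial automorphisms are studied by Catanese and Liu (\cite{CL21}).

Let ${\mathcal G}(M)$ be the space of torsion-free $G_2$-structures on $M$, and let $\Diff_0(M)$ be the group of diffeomorphisms isotopic to the identity. The basic result on moduli of $G_2$-manifolds is due to Joyce (\cite[Section 10.4]{Jo00}):

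\begin{theorem}\label{joyce}
The quotient ${\mathcal G}(M)/\Diff_0(M)$ is a smooth manifold, and $\varphi \mapsto [\varphi]$ defines a local diffeomorphism from it to $H^3(M,\R)$.
\end{theorem}

This does not say that the action is free. The stabilizer
$$I(M,\varphi) := \{g \in \Diff_0(M) \mid g^*\varphi = \varphi\}$$
is a finite group. It acts trivially on the local deformation space, so it causes no singularity of the quotient. Its role was clarified by Crowley, Goette and Hertl (\cite[Theorem B]{CGH25}):

\begin{theorem}\label{cgh}
Over the path component of $[\varphi]$, the map from the homotopy quotient ${\mathcal G}(M)/\!\!/\Diff_0(M)$ to ${\mathcal G}(M)/\Diff_0(M)$ is a fibration whose fiber is the classifying space of $I(M,\varphi)$.
\end{theorem}

The homotopy quotient is the space which classifies families. So the difference between the two moduli spaces comes down to the following question, which to our knowledge has been open.

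\begin{question}\label{question}
Is $I(M,\varphi)$ trivial for every $G_2$-manifold?
\end{question}

We show that the answer is negative:

\begin{theorem}\label{main}
There are a $2$-connected $G_2$-manifold $(M,\varphi)$ with torsion-free homology and a diffeomorphism $g$ of $M$ of order $3$ such that $g^*\varphi = \varphi$ and $g$ is smoothly isotopic to $\id_M$.
\end{theorem}

The closest earlier construction is due to Nordstr\"om (\cite[Section 1.3]{No18}). He observed that some extra-twisted connected sums have a free automorphism of order $3$ which lies in a circle action on each of the two halves. Our $g$ also lies in a circle action on each half, but it has fixed points, and these are essential for us. The manifold $M$ is a variant of the twisted connected sum (\cite{Ko03}, \cite{CHNP15}). The cross-sections of our Calabi--Yau threefolds are mapping tori of a symplectic automorphism of a K3 surface. Ends of this kind were introduced by Haskins, Hein and Nordstr\"om (\cite{HHN15}).

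We construct the threefolds in Section \ref{sect3}, and use the fixed locus to exclude torsion from their mapping tori. In Section \ref{sect4} we construct $(M,\varphi,g)$ and show that $g$ acts trivially on homology. There we use the fixed locus again, to show that $3$ does not divide $p_1(M)$. In Section \ref{sect5} we deduce from these facts that $g$ is isotopic to $\id_M$. Section \ref{sect6} contains two consequences.

\section{Preliminaries.}\label{sect2}

Here we choose the K3 surface used in the construction and recall the two analytic results that we need. We put $\zeta = e^{2\pi i/3}$.

Let $L$ be the K3 lattice. The action on $L$ of a symplectic automorphism of order $3$ is known by work of Nikulin (\cite{Ni79}) and of Garbagnati and Sarti (\cite[Section 4]{GS07}):

\begin{theorem}\label{lattice}
There is an isometry $\gamma$ of $L$ of order $3$ such that
$$\Lambda := L^{\gamma} = U \oplus B_+ \oplus B_-\, , \qquad B_{\pm} \simeq U(3) \oplus A_2(-1)\, ,$$
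and such that $\Omega := \Lambda^{\perp}$ is the negative definite Coxeter--Todd lattice.
\end{theorem}

The lattice $\Omega$ has rank $12$ and discriminant $3^6$. It has no vector of square $-2$ and exactly $756$ vectors of square $-4$ (\cite[Chapter 4, Section 9]{CS99}). As $1-\gamma$ has determinant $3^6$ on $\Omega \otimes \Q$, we get
\begin{equation}\label{coinv}
(1-\gamma)L = (1-\gamma)\Omega^* = \Omega\, , \qquad L_{\gamma} = L/\Omega = \Lambda^*\, .
\end{equation}
Here and below, a subscript $\gamma$ denotes coinvariants. Since $1-\gamma$ multiplies squares in $\Omega^*$ by $3$, non-zero vectors of $\Omega^*$ have square $\le -4/3$, with equality for exactly $756$ vectors.

Take a basis $a, b, \alpha, \beta$ of $B_{\pm}$ whose only non-zero products are $a \cdot b = 3$, $\alpha^2 = \beta^2 = -2$ and $\alpha \cdot \beta = 1$. We add a subscript $\pm$ to vectors only when necessary. Put
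$$f = a\, , \quad \ell = b + \alpha\, , \quad e = \alpha + 2\beta\, , \quad h = f + \ell\, , \quad N_{\pm} = \langle f, \ell, e \rangle \subset B_{\pm}\, .$$
Then $h^2 = 4$, $h \cdot \ell = 1$, $\ell^2 = -2$, $e^2 = -6$ and $h \cdot e = \ell \cdot e = 0$. The sublattice $N_+ \oplus N_-$ is primitive in $L$. A direct calculation gives
\begin{equation}\label{dual}
B_{\pm}^* \cap (N_{\pm} \otimes \Q) = \langle f/3, \ell, e/3 \rangle\, , \qquad
B_{\pm}^* \cap N_{\pm}^{\perp} = \Z w\, , \quad w := \alpha + \tfrac{2}{3} f\, .
\end{equation}

Choose small $\delta_1, \delta_2 > 0$ with $1, \delta_1, \delta_2$ linearly independent over $\Q$. Smallness is used twice in Section \ref{sect3}, with bounds independent of the K3 surface chosen below. Put
$$k_{\pm} = h_{\pm} - \delta_1 \ell_{\pm} - \delta_2 e_{\pm}\, .$$
Let $k_0$ be a very general vector of $\Lambda \otimes \R$ orthogonal to $N_+ \oplus N_-$ with $k_0^2 = k_{\pm}^2$. The vectors of $L$ orthogonal to $k_+, k_-, k_0$ are those of $\Omega$, and none has square $-2$. By the surjectivity of the period map, the Torelli theorem and Yau's theorem (\cite[Chapter VIII]{BHPV04}, \cite[Section 7.3]{Jo00}), there is a marked K3 surface $\Sigma$ with a hyperk\"ahler triple of forms in the classes $(k_+, k_-, k_0)$. Moreover, $\gamma$ is induced by an automorphism of order $3$ preserving the triple. We call it $\gamma$ as well. It has exactly six fixed points (\cite{Ni79}). We denote the triple by $(\omega^I_+, \omega^J_+, \omega^K_+)$ and put
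\begin{equation}\label{rotation}
(\omega^I_-, \omega^J_-, \omega^K_-) = (\omega^J_+, \omega^I_+, -\omega^K_+)\, .
\end{equation}
Let $\Sigma_{\pm}$ be $\Sigma$ with the complex structure for which $\omega^J_{\pm} + i\omega^K_{\pm}$ is holomorphic. Then $k_{\pm}$ is a K\"ahler class on $\Sigma_{\pm}$, and ${\rm Pic}\,(\Sigma_{\pm})$ is the primitive closure of $N_{\pm} \oplus \Omega$ in $L$.

The next result is a special case of \cite[Theorems D, E]{HHN15}. We abbreviate ``exponentially asymptotically cylindrical'' to ACyl.

\begin{theorem}\label{hhn}
Let $Z$ be a compact K\"ahler orbifold of dimension $3$, and let $D \simeq \Sigma_{\pm}/\langle \gamma \rangle$ be an anticanonical orbifold divisor with smooth complement $V$. Assume that the normal bundle of $D$ is $(\C \times \Sigma_{\pm})/\langle (\zeta, \gamma) \rangle$ and that $k_{\pm}$ is the restriction of a K\"ahler class of $Z$. Then $V$ has an ACyl Calabi--Yau structure $(\omega, \Psi)$ with $\omega$ in that class. The end of $V$ is
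$$(\R_{>0} \times \R \times \Sigma)/\big((\rho, \theta, x) \sim (\rho, \theta + 1, \sigma_{\pm}(x))\big)\, , \qquad \sigma_{\pm} \in \{\gamma, \gamma^{-1}\}\, ,$$
and the limits of $\omega$ and $\Psi$ are $d\rho \wedge d\theta + \omega^I_{\pm}$ and $(d\theta - i\,d\rho) \wedge (\omega^J_{\pm} + i\omega^K_{\pm})$. The form $\omega$ is determined by its class, its limit and its volume form.
\end{theorem}

Here the period of $\theta$ has been normalized by scaling the meromorphic volume form $\Psi$.

Finally, we recall the gluing theorem (\cite{Ko03}; see \cite{No09} for general cross-sections), with a group action included.

\begin{theorem}\label{gluing}
Let $M_+$ and $M_-$ be ACyl $7$-manifolds with torsion-free $G_2$-structures and the same cross-section $X$, whose limits correspond under $\rho \mapsto -\rho$. Let a finite group act on both, preserving the structures and acting on the two ends through the same action on $X$. Then the closed manifold $M$ obtained by truncating the ends and gluing has an invariant torsion-free $G_2$-structure.
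\end{theorem}

Invariance follows from the usual proof. Cutting off at $\rho = T$ gives an invariant closed $G_2$-structure with uniformly bounded geometry, and an invariant closed $4$-form whose difference from the Hodge dual is exponentially small in $T$. For large $T$, \cite[Theorem 11.6.1]{Jo00} corrects this structure to a torsion-free one. The correction is the limit of an iteration which involves no further choice, so it is invariant.

\section{Construction of the Calabi--Yau threefolds.}\label{sect3}

In this section we fix a sign and write $\Sigma, N, k$ for $\Sigma_{\pm}, N_{\pm}, k_{\pm}$.

\begin{proposition}\label{block}
There is an ACyl Calabi--Yau threefold $V$ as in Theorem \ref{hhn} with an automorphism $\gamma$ of order $3$, which preserves $(\omega, \Psi)$ and acts on the end by $(\rho, \theta, x) \mapsto (\rho, \theta, \gamma(x))$, such that:
\begin{enumerate}
\item $V$ is simply connected, $H_2(V)$ is torsion-free, and restriction to $\Sigma$ is an isomorphism $H^2(V) \simeq N$.
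\item The fixed locus $V^{\gamma}$ is the disjoint union of three connected non-compact curves and one point.
\item $H^4(V)$ and $H^3(V)_{\gamma}$ are torsion-free.
\end{enumerate}
\end{proposition}

We begin with an equation for $\Sigma$.

\begin{lemma}\label{quartic}
$\Sigma$ is the minimal resolution of a quartic surface
$$F = q_4 + q_2 x_2x_3 + m x_2^3 + m' x_3^3 = 0\, ,$$
where $q_4, q_2, m, m'$ are forms in $x_0, x_1$ of degrees $4, 2, 1, 1$, with values $1, -3, 1, 1$ at $(1,0)$. The automorphism $\gamma$ is ${\rm diag}\,(1,1,\zeta,\zeta^2)$. The singular points are three nodes $(1:0:\zeta^j:\zeta^{2j})$. The classes $h$, $\ell$, $e$ are those of a plane section, of the line $x_0 = x_1 = 0$, and of the sum of the exceptional curves.
\end{lemma}

\begin{proof}
Write a class in ${\rm Pic}\,(\Sigma)$ as $x + y$ with $x \in N \otimes \Q$ and $y \in \Omega^*$. By (\ref{dual}), there are integers $n_1, n_2, n_3$ with
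$$x = \tfrac{n_1}{3} f + n_2 \ell + \tfrac{n_3}{3} e\, , \quad x^2 = 2n_1n_2 - 2n_2^2 - \tfrac{2}{3} n_3^2\, , \quad x \cdot h = n_1 + n_2\, .$$
If the class has square $-2$ and is orthogonal to $h$, these formulas force $x = \pm e/3$ and $y^2 = -4/3$.

We count such classes. Two vectors of square $-4/3$ in one coset of $\Omega$ in $\Omega^*$ have product $\ge 2/3$ if they are distinct. So a coset contains at most three of them. If it contains three, their sum is $0$ and their products are $2/3$. The cosets which can contain one correspond to the elements of $\Lambda^*/\Lambda$ of square $-2/3$ modulo $2$. These are the solutions of
$$a_1b_1 + a_2b_2 - c_1^2 - c_2^2 = -1$$
in $(\Z/3)^6$, and there are $24 + 4 \cdot 33 + 4 \cdot 24 = 252 = 756/3$ of them. Hence each of these cosets contains exactly three. It follows that the $(-2)$-classes orthogonal to $h$ are $\pm e_1, \pm e_2, \pm e_3$, where the $e_j$ are mutually orthogonal and have sum $e$. They are permuted cyclically by $\gamma$, and $k \cdot e_j > 0$.

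The walls of $(-2)$-classes are locally finite in the positive cone. So $h$ is nef if $\delta_1, \delta_2$ are small. Suppose that a class of square $0$ has degree $1$ or $2$ on $h$. Then $x^2 \le 1$ by the Hodge index theorem. So $y = 0$, and $3$ divides $n_1$ and $n_3$. Then $x^2 = 0$ shows that $3$ divides $n_2$, hence also the degree, a contradiction. By Saint-Donat (\cite{SD74}), $|h|$ maps $\Sigma$ birationally onto a quartic and contracts exactly the three curves $e_j$, to nodes.

The class $\ell$ is effective of degree $1$, so $\ell = \ell' + \sum c_je_j$ with $\ell'$ irreducible. As $\ell'^2 = -2 - 2\sum c_j^2$, we have $\ell = \ell'$. So $\ell$ is a $\gamma$-invariant line missing the nodes. Choose eigencoordinates in which it is $x_0 = x_1 = 0$. Then $x_0, x_1$ give a basis of $H^0(\Sigma, {\mathcal O}(f))$, and the higher cohomology of ${\mathcal O}(f)$ vanishes by Riemann--Roch.

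Take $c \in {\rm Pic}\,(\Sigma)$ with $x = f/3$. Then $f = c + \gamma c + \gamma^2 c$, so ${\mathcal O}(f)$ has a linearization which is trivial at every fixed point. By the holomorphic Lefschetz formula, the trace of $\gamma$ on $H^0(\Sigma, {\mathcal O}(f))$ is $6/((1-\zeta)(1-\zeta^2)) = 2$. So $x_0$ and $x_1$ have the same eigenvalue. Since the fixed points on $\Sigma$ are isolated, $\gamma$ fixes neither $\ell$ nor any plane pointwise. Hence $\gamma = {\rm diag}\,(1,1,\zeta,\zeta^2)$ after ordering $x_2, x_3$. Since $\gamma$ is symplectic, the equation $F$ is invariant. As it vanishes on $\ell$, it has the stated shape.

We may assume that one node is $(1:0:y_2:y_3)$. Then $(y_2, y_3) \ne (0,0)$, and the cubic $F|_{x_1=0}/x_0$ is singular at this point. If $y_3 = 0$, the cubic must be a multiple of $x_3^3$. Then $x_1 = x_3 = 0$ is an invariant line on the quartic through the three nodes. Its strict transform has a class in $N$ whose product with $e$ is $3$. This is impossible, as $N \cdot e = 6\Z$. Similarly $y_2 \ne 0$. After scaling, $y_2 = y_3 = 1$, and then the cubic is proportional to $x_0^3 + x_2^3 + x_3^3 - 3x_0x_2x_3$. This proves Lemma \ref{quartic}.
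\end{proof}

Let $P$ be the projective toric orbifold $((\C^4 \setminus 0) \times (\C^2 \setminus 0))/(\C^*)^2$, with coordinates $(x_0, x_1, x_2, x_3; u, t)$ and weights
$$(1,1,1,1;0,0)\, , \qquad (0,0,1,2;3,1)\, .$$
The chart $t = 1$ is $\BP^3 \times \C$. The chart $u = 1$ is $(\BP^3 \times \C)/\langle (\gamma, \zeta) \rangle$. Let $\Gamma$ be the closure of the curve $\{((1:0:s:s^2), s^3) \mid s \in \C\}$ of the first chart. In the second chart, $\Gamma$ is the product of the set of three nodes with $\C$. Let $\tilde{P}$ be the blow-up of $P$ along the disjoint centers $\Gamma$ and $\{x_0 = x_1 = 0\}$. We denote the exceptional divisors by ${\mathcal E}$ and ${\mathcal R}$ respectively, and the strict transform of $\{x_1 = 0\}$ by ${\mathcal H}$. For general $\lambda_0, \dots, \lambda_3 \in \C$, put
\begin{align*}
Q_0 &= u^2 q_4 + u q_2 x_2x_3 + u m x_2^3 + m' x_3^3\, ,\\
Q &= Q_0 + t^3x_1\big(\lambda_0 t^3x_1^3 + \lambda_1 ux_1^3 + \lambda_2 t^3x_0^2x_1 + \lambda_3 (x_2^3 - ux_0^3)\big)\, .
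\end{align*}
We have $Q_0(x_0, x_1, sx_2, s^2x_3; s^3) = s^6F$. Hence $Q_0$ vanishes to order $2$ along $\Gamma$, and so do the other terms of $Q$. Thus $Q$ defines a divisor
$$Z \in |{\mathcal O}(4,6) - 2{\mathcal E} - {\mathcal R}|$$
on $\tilde{P}$. We put $V = Z \cap \{t \ne 0\}$. We let $\gamma$ act on the $x_j$ as before and trivially on $u, t$.

\begin{lemma}\label{smooth}
$V$ is smooth, and $V \cap {\mathcal H}$, $V \cap {\mathcal R}$, $V \cap {\mathcal E}$ are irreducible surfaces. Moreover, $V$ has a $\gamma$-invariant Calabi--Yau structure as in Theorem \ref{hhn}.
\end{lemma}

\begin{proof}
We first work in the chart $t = 1$. The sections with coefficients $\lambda_0$ and $\lambda_2$ have no common zero outside ${\mathcal H} \cup {\mathcal R}$. So $V$ is smooth there by Bertini's theorem. For smoothness everywhere, it suffices to show that the schemes $V \cap {\mathcal H}$ and $V \cap {\mathcal R}$ are smooth surfaces.

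The first is the strict transform of the irreducible surface
$$u^2x_0^3 - 3ux_0x_2x_3 + ux_2^3 + x_3^3 = 0$$
in the blow-up of $\BP^2 \times \C$ along $\Gamma$. It is smooth along $x_0 = 0$. For $x_0 = 1$, put $p = x_3 - x_2^2$ and $r = u - x_2x_3$. Then $(x_2, p, r)$ are coordinates, $\Gamma$ is $p = r = 0$, and the equation becomes
\begin{equation}\label{local}
r^2 - x_2rp + (x_2^2 + p)p^2 = 0\, .
\end{equation}
The strict transform lies in the chart $r = pr'$. There it is the smooth surface $r'^2 - x_2r' + x_2^2 + p = 0$.

The second is the surface
\begin{equation}\label{onR}
(um + \lambda_3x_1)x_2^3 + m'x_3^3 = 0
\end{equation}
in $\BP^1 \times \BP^1 \times \C$. The equation is linear in $u$ with coprime coefficients, so the surface is irreducible. It is smooth where $mx_2 \ne 0$ and where $x_2 = 0$. At the remaining points, $m = 0$ and $x_1x_2 \ne 0$. Then $m'x_3^3 \ne 0$, and the derivative in $x_3$ does not vanish.

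By (\ref{local}), every fiber of $V \cap {\mathcal E}$ over $\Gamma$ is a conic. The general one is smooth, as it specializes at $t = 0$ to the exceptional curve of a node. So $V \cap {\mathcal E}$ is irreducible.

In the orbifold chart $u = 1$, the locus $Z \cap \{t = 0\}$ is $\Sigma$. So $Z$ is an orbifold, and $D = Z \cap \{t = 0\}$ has the normal bundle required in Theorem \ref{hhn}. Since $-K_{\tilde{P}} = {\mathcal O}(4,7) - 2{\mathcal E} - {\mathcal R}$, the divisor $D$ is anticanonical. For $\delta_1, \delta_2$ small and $n$ large, the class ${\mathcal O}(1,n) - \delta_1{\mathcal R} - \delta_2{\mathcal E}$ is K\"ahler on $\tilde{P}$. It is $\gamma$-invariant and restricts to $k$. So Theorem \ref{hhn} applies, and we may identify the end equivariantly. The residue form $\Psi$ is invariant because $Q$ is invariant and $\det \gamma = 1$. Then $\omega$ is invariant by uniqueness.
\end{proof}

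\begin{lemma}\label{top}
Assertion (1) of Proposition \ref{block} holds.
\end{lemma}

\begin{proof}
Let $V_0$ be the complement in $V$ of the three surfaces of Lemma \ref{smooth}. It lies in the chart $\C^4 = \{x_1 = t = 1\}$, and it is the inverse image of a general affine hyperplane under
$$(Q_0,\, u,\, x_0^2,\, x_2^3 - ux_0^3) : \C^4 \to \C^4\, .$$
The fibers of this map have dimension $\le 1$. Their curves are lines in the $x_3$-direction contained in $\{m' = 0\}$, so they lie over a set of dimension $\le 2$. Thus the map is semismall. For a semismall map from a smooth connected $n$-fold, the inverse image of a general hyperplane has the same homotopy groups as the source in degrees $< n-1$. This is the Lefschetz theorem of Goresky and MacPherson (\cite[Part II, Chapter 1]{GM88}). Hence $V_0$ is $2$-connected, and $V$ is simply connected.

It also follows that $H^2(V,A) \simeq H^2(V,V_0;A) \simeq A^3$ for $A = \Z$ and for every field $A$, with the three surfaces as a basis. So $H_2(V)$ is torsion-free. The three classes restrict to $h - \ell - e$, $\ell$, $e$, which form a basis of $N$.
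\end{proof}

We say that a coordinate has weight $j \in \Z/3$ if $\gamma$ multiplies it by $\zeta^j$.

\begin{lemma}\label{fixed}
Assertion (2) of Proposition \ref{block} holds. The line bundle ${\mathcal O}(1,0)$ has three different weights on the three curves. The line bundle ${\mathcal O}({\mathcal E})$ has weight $0$ on the curves and non-zero weight at the isolated point.
\end{lemma}

\begin{proof}
The fixed locus in $\BP^3 \times \C$ consists of the surface $\Pi = \{x_2 = x_3 = 0\}$ and two curves in $\{x_0 = x_1 = 0\}$. By (\ref{onR}), the part of $V^{\gamma}$ over these two curves is
$$\{x_3 = um + \lambda_3x_1 = 0\} \sqcup \{x_2 = m' = 0\}\, .$$
Both pieces are isomorphic to $\C$.

The surface $\Pi$ meets $\Gamma$ only at the point $s = 0$. The curve $\Pi \cap \{Q = 0\}$ is irreducible by Bertini's theorem, and has multiplicity exactly $2$ at that point. So $V$ meets the strict transform $\tilde{\Pi}$ of $\Pi$ in an irreducible curve, which is not contained in ${\mathcal E}$.

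It remains to look at the fiber $\BP^2$ of ${\mathcal E}$ over $s = 0$. The normal coordinates $x_1, r, p$ have weights $0, 0, 2$. So the fixed locus in this fiber consists of the line $p = 0$, which lies in $\tilde{\Pi}$, and the point $x_1 = r = 0$. At this point, $(x_2, p, r/p, x_1/p)$ are coordinates of weights $(1,2,1,1)$. So it is an isolated fixed point. It lies on $V$ by (\ref{local}), and the local equation $p$ of ${\mathcal E}$ has non-zero weight. The remaining assertions on weights are clear from this description.
\end{proof}

\begin{lemma}\label{torsion}
Assertion (3) of Proposition \ref{block} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{top}, $H^3(V)$ is torsion-free. The cross-section $Y$ of the end has $H^2(Y) = \Lambda$. So we have an exact sequence
$$0 \to \Lambda/N \to H^3_c(V) \to H^3(V)\, .$$
Hence $H_3(V) \simeq H^3_c(V)$ is torsion-free, and so is $H^4(V)$. Also $H^5(V) = H^6(V) = 0$, by duality and $H_1(V) = 0$. As $H^2(V)$ injects into $H^2(Y)$, we have $H_4(V) \simeq H^2_c(V) \simeq H^1(Y) = \Z$. Thus $H^4(V) \simeq \Z$.

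Put $G = \langle \gamma \rangle$ and let $\xi$ generate $H^2(G,\Z) = \Z/3$. Consider the spectral sequence of equivariant cohomology
$$E_2^{i,j} = H^i(G, H^j(V)) \Rightarrow H^{i+j}_G(V)\, .$$
Its non-zero rows have $j = 0, 2, 3, 4$. For $j \ne 3$, the module $H^j(V)$ is trivial and torsion-free, so $E_2^{i,j} = 0$ for odd $i$. Hence $E_2^{5,3} = E_{\infty}^{5,3}$.

Since $G$ acts freely outside $V^{\gamma}$ and $\dim_{\R} V = 6$, restriction gives
$$H^8_G(V) \simeq H^8_G(V^{\gamma}) \simeq (\Z/3)^4\, ,$$
with one summand for each component. Let $\hat{h}, \hat{e} \in H^2_G(V)$ be the equivariant Chern classes of the two line bundles of Lemma \ref{fixed}. On each component they restrict to $\xi$ times the weight. So, by Lemma \ref{fixed},
$$\xi^4\, , \quad \xi^3\hat{h}\, , \quad \xi^3\hat{e}\, , \quad \xi^2\hat{h}^2$$
is a basis of $H^8_G(V)$. The first three classes lie in the step of the filtration given by the rows $j \le 2$. The last one has non-zero image in $E_{\infty}^{4,4} \subset H^4(V)/3$, because $h^2 = 4$ is prime to $3$. Therefore $E_{\infty}^{5,3} = 0$, that is, $H^5(G, H^3(V)) = 0$. As $G$ is cyclic, this group is
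$${\rm Ker}\,(1 + \gamma + \gamma^2)/{\rm Im}\,(1 - \gamma)\, ,$$
which is the torsion subgroup of $H^3(V)_{\gamma}$.
\end{proof}

Lemmas \ref{smooth}--\ref{torsion} prove Proposition \ref{block}.

\section{Construction of the $G_2$-manifold.}\label{sect4}

Let $V_{\pm}$ be the threefolds of Proposition \ref{block}, and let $\sigma_{\pm} \in \{\gamma, \gamma^{-1}\}$ be the monodromies of their ends. The group $G = \langle \gamma \rangle$ acts on both threefolds. So we can form the mapping tori
$$M_{\pm} = (\R \times V_{\pm})/\big((v,x) \sim (v+1, \sigma_{\mp}(x))\big)\, .$$
They carry the torsion-free $G_2$-structures $dv \wedge \omega + {\rm Re}\,\Psi$, with limits
$$dv \wedge d\rho \wedge d\theta + dv \wedge \omega^I_{\pm} + d\theta \wedge \omega^J_{\pm} + d\rho \wedge \omega^K_{\pm}\, .$$
The cross-section of $M_{\pm}$ is the $\Sigma$-bundle over $\R^2/\Z^2$ with monodromy $\sigma_{\mp}$ along $v$ and $\sigma_{\pm}$ along $\theta$. Exchanging $v$ and $\theta$ identifies the two cross-sections with one manifold $X$. By (\ref{rotation}), the limits then correspond under $\rho \mapsto -\rho$.

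Let $M = M_+ \cup_X M_-$, where we use the same letters for the truncated pieces. The maps $(v,x) \mapsto (v, \gamma(x))$ glue to a diffeomorphism $g$ of $M$ of order $3$. By Theorem \ref{gluing}, $M$ has a $g$-invariant torsion-free $G_2$-structure $\varphi$.

\begin{proposition}\label{manifold}
\begin{enumerate}
\item $M$ is $2$-connected, and the holonomy of $\varphi$ is $G_2$.
\item $H_*(M)$ is torsion-free, and $g$ acts trivially on it.
\item $p_1(M) \notin 3H^4(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The group $\pi_1(M_{\pm}) \simeq \Z$ is generated by the $v$-loop, which is the $\theta$-loop of $M_{\mp}$ and is trivial there. So $\pi_1(M) = 1$, and $H_1(X) \to H_1(M_+) \oplus H_1(M_-)$ is an isomorphism. By Proposition \ref{block} (1), $H_2(M_{\pm}) = N_{\pm}^*$. The map $H_2(\Sigma) \to N_+^* \oplus N_-^*$ is surjective because $N_+ \oplus N_-$ is primitive. The Mayer--Vietoris sequence gives $H_2(M) = 0$. The holonomy is $G_2$ since $\pi_1(M)$ is finite (\cite[Proposition 10.2.2]{Jo00}).

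(2) Let $K_{\pm}$ be the kernel of $H_3(X) \to H_3(M_{\pm})$. The main point is the following:

\begin{lemma}\label{saturated}
The groups $H_2(X)$, $H_3(M_{\pm}, X)$ and $H_3(X)/(K_+ + K_-)$ are torsion-free.
\end{lemma}

\begin{proof}
By the Wang sequence
$$0 \to H^3(V_{\pm})_{\gamma} \to H^4(M_{\pm}) \to H^4(V_{\pm})$$
and Proposition \ref{block} (3), $H^4(M_{\pm}) \simeq H_3(M_{\pm}, X)$ is torsion-free. Then so is $H_3(M_{\pm})$. In particular, $K_{\pm}$ can be computed over $\Q$.

Let $c_{\pm} \in H_1(\R^2/\Z^2)$ be the $v$-loop of $M_{\pm}$. We write $(x,y)$ for the element $x \otimes c_+ + y \otimes c_-$ of
$$H_3(X,\Q) = \Lambda \otimes H_1(\R^2/\Z^2, \Q)\, .$$
For one sign $\epsilon$, the monodromy along $c_+ + \epsilon c_-$ is trivial. So $X$ is the product of that circle with the mapping torus of $\gamma^{\pm 1}$ on $\Sigma$. This mapping torus has $H_3 = \Lambda$ and, by (\ref{coinv}), $H_2 = \Lambda^*$. Therefore $H_2(X) = \Lambda^* \oplus \Z$ and
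$$H_3(X) = \{(x,y) \in \Lambda^* \oplus \Lambda^* \mid y \equiv \epsilon x \bmod \Lambda\}\, .$$

We have $H_*(M_+, \Q) = H_*(V_+, \Q)^{\gamma} \otimes H_*(S^1, \Q)$. The class $x \otimes c_+$ dies there if and only if $x \perp N_+$. The class $y \otimes c_-$ lies in the cross-section of $V_+$. By Poincar\'e duality, it dies in $V_+$ if and only if $y$ is in the image $N_+ \otimes \Q$ of $H^2(V_+, \Q)$. The same applies to $M_-$. Hence, inside $H_3(X)$,
$$K_+ = \{x \perp N_+,\ y \in N_+ \otimes \Q\}\, , \qquad K_- = \{x \in N_- \otimes \Q,\ y \perp N_-\}\, .$$

We claim that $K_+ + K_-$ is the primitive subgroup $\{x \perp N_+,\ y \perp N_-\}$. It is contained in this subgroup as $N_+ \perp N_-$. Conversely, let $(x,y)$ lie in the subgroup. By (\ref{dual}), the $B_+^*$-component of $x$ is in $\Z w_+$, and the $B_-^*$-component of $y$ is in $\Z w_-$. Subtracting multiples of
$$(w_+, \tfrac{2}{3}\epsilon f_+) \in K_+\, , \qquad (\tfrac{2}{3}\epsilon f_-, w_-) \in K_-\, ,$$
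we may assume that both components vanish. Then $y \equiv \epsilon x \bmod \Lambda$ forces $x, y \in \Lambda$. So $(x,0) \in K_+$ and $(0,y) \in K_-$. This proves the claim and Lemma \ref{saturated}.
\end{proof}

By the Mayer--Vietoris sequence, $H_3(M)$ has a filtration with three graded pieces. They are $H_3(X)/(K_+ + K_-)$, a subgroup of $H_3(M_+,X) \oplus H_3(M_-,X)$, and a subgroup of $H_2(X)$. So $H_3(M)$ is torsion-free. By (1) and duality, so is $H_*(M)$.

On each of $M_+$, $M_-$ and $X$, the map $g$ is a translation in $v$ by $1$ or $-1$. Hence it is homotopic to the identity on each of them. The Mayer--Vietoris sequence gives $(g_* - 1)^2 = 0$ on $H_*(M)$. Then $0 = g_*^3 - 1 = 3(g_* - 1)$, and so $g_* = 1$.

(3) By (2), $H^1(G, H^3(M)) = 0$. So the kernel of $H^4_G(M) \to H^4(M)$ is generated by $\xi^2$. Suppose that $p_1(M) = 3y$. The transfer ${\rm tr}\,(y) \in H^4_G(M)$ maps to $y + g^*y + (g^2)^*y = 3y$. Hence the equivariant Pontryagin class is
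$$p_1^G(M) = {\rm tr}\,(y) + c\,\xi^2$$
for some $c \in \Z/3$. The transfer commutes with restriction to a fixed point, where $y$ vanishes. So $p_1^G(M)$ restricts to $c\,\xi^2$ at every fixed point.

On the other hand, at a fixed point where $g$ rotates $j$ real planes non-trivially, $p_1^G(M)$ restricts to $j\,\xi^2$. By Proposition \ref{block} (2), both $j = 2$ and $j = 3$ occur. This contradiction completes the proof of Proposition \ref{manifold}.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{sect5}

By Proposition \ref{manifold}, it remains to prove a statement of differential topology. The methods are classical. We use invariants of the mapping torus as in Kreck (\cite{Kr79}), and we study diffeomorphisms of a handlebody as in Wall (\cite{Wa63}). We also use Cerf's theorem (\cite{Ce70}): pseudo-isotopic diffeomorphisms of a closed simply connected manifold of dimension $\ge 5$ are isotopic.

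\begin{proposition}\label{isotopy}
Let $M$ be a closed $2$-connected $7$-manifold with torsion-free homology and $p_1(M) \notin 3H^4(M)$. Let $g$ be a diffeomorphism with $g^3 = \id_M$ which acts trivially on $H_*(M)$. Then $g$ is isotopic to $\id_M$.
\end{proposition}

Put $I = [0,1]$, and let $T = (M \times I)/((g(x),1) \sim (x,0))$ be the mapping torus. It is an oriented $8$-manifold, with Wang sequence
$$0 \to H_4(M) \to H_4(T) \xrightarrow{\partial} H_3(M) \to 0\, .$$
We choose signs so that $y \cdot z = y \cdot \partial z$ for $y \in H_4(M)$ and $z \in H_4(T)$.

\begin{lemma}\label{splitting}
There is a section $s$ of $\partial$ such that the intersection form and $p_1(T)$ vanish on the image of $s$.
\end{lemma}

\begin{proof}
Let $\pi : M \times S^1 \to T$ be the cyclic triple cover, and put $\tau(x) = \pi_*(x \times [S^1])$ for $x \in H_3(M)$. Then $\partial\tau(x) = 3x$. The deck group acts trivially on homology, so $\tau(x) \cdot \tau(y) = 0$. Also $p_1(T)$ vanishes on $\tau(x)$.

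Take any section $s_0$ and write $\tau = 3s_0 + A$ with $A : H_3(M) \to H_4(M)$. By duality we regard $A$ as the bilinear form $A(x,y) = A(x) \cdot y$. Let $z \in H_3(M)$ be the Poincar\'e dual of $p_1(M)$. The two vanishing statements give
$$A(x,y) + A(y,x) \equiv 0\, , \qquad A(x,z) \equiv 0 \pmod 3\, .$$
By assumption, $z = dz_0$ with $z_0$ primitive and $d$ prime to $3$. In a basis starting with $z_0$, the matrix of $A$ modulo $3$ is alternating, with zero first row and column. Lift it to an integral alternating matrix $A'$ with zero first row and column. Then
$$s = s_0 + (A - A')/3$$
is a section with $3s = \tau - A'$. We have $9\,s(x) \cdot s(y) = -3A'(x,y) - 3A'(y,x) = 0$, and the value of $p_1(T)$ on $3s(x)$ is $-A'(x,z) = 0$.
\end{proof}

Choose disjoint embeddings $\iota_j : S^3 \times D^4 \to M$ $(1 \le j \le b)$ whose cores represent a basis $x_1, \dots, x_b$ of $H_3(M) = \pi_3(M)$.

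\begin{lemma}\label{handles}
$g$ is isotopic to a diffeomorphism $\psi$ with $\psi \circ \iota_j = \iota_j$ for all $j$.
\end{lemma}

\begin{proof}
The cores of $\iota_j$ and $g \circ \iota_j$ are homotopic. A homotopy gives a map $S^3 \times I \to M \times I$. It closes up to a map $S^3 \times S^1 \to T$ whose class lifts $x_j$. Since $\pi_4(M) \to H_4(M)$ is surjective, we can arrange that this class is $s(x_j)$.

Make the maps $S^3 \times I \to M \times I$ generic immersions which are products near the ends. By adding local double points, we make the signed number of double points of each of them zero. Their mutual intersection numbers vanish by Lemma \ref{splitting}. As $M \times I$ is simply connected of dimension $8$, the Whitney trick turns them into disjoint embeddings.

The normal bundles are framed at the two ends by $\iota_j$ and $g \circ \iota_j$. The obstruction to extending the framing lies in $\pi_3({\rm SO}(4)) = \Z^2$. It is detected by the Euler and Pontryagin numbers of the normal bundle of $S^3 \times S^1$ in $T$. These are $s(x_j)^2$ and the value of $p_1(T)$ on $s(x_j)$, so they vanish. We obtain disjoint embeddings $S^3 \times D^4 \times I \to M \times I$ from $\iota_j$ to $g \circ \iota_j$.

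Their complement and both of its ends are simply connected, as the cores have codimension $4$. By the Mayer--Vietoris sequence, the complement is an $h$-cobordism which is a product along its side. By the $h$-cobordism theorem, the embeddings extend to a diffeomorphism $\Phi$ of $M \times I$ which is the identity on $M \times \{0\}$. Its restriction $\Phi_1$ to $M \times \{1\}$ satisfies $\Phi_1 \circ \iota_j = g \circ \iota_j$. By Cerf's theorem, we may take $\psi = \Phi_1^{-1} \circ g$.
\end{proof}

\begin{lemma}\label{twopower}
$\psi^{2^n}$ is isotopic to $\id_M$ for some $n$.
\end{lemma}

\begin{proof}
Attach $4$-handles to $M \times I$ along the $\iota_j$. We obtain a $3$-connected cobordism $W$ from $M$ to a homotopy $7$-sphere $S$. Extend $\psi \times \id_I$ by the identity on the handles to a diffeomorphism $\tilde{\psi}$ of $W$. The map $H_4(M) \to H_4(W) = \pi_4(W)$ is an isomorphism. Hence $\tilde{\psi}$ acts trivially on $\pi_4(W)$, and the intersection form of $W$ is zero. By the Whitney trick, a basis of $H_4(W)$ is represented by disjoint embedded spheres $S_1, \dots, S_b$ in the interior.

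We shall repeatedly replace $\tilde{\psi}$ by its square or change it by an isotopy. Suppose that $\tilde{\psi}$ is the identity near closed tubular neighborhoods of $S_1, \dots, S_{j-1}$, and let $W'$ be their complement. Then $W'$ is $2$-connected and $(W,W')$ is $3$-connected. The space $W/W'$ is a wedge of Thom spaces, each with one $4$-cell and one $8$-cell. Homotopy excision gives
$$\pi_5(W,W') \simeq \pi_5(W/W') \simeq (\Z/2)^{j-1}\, ,$$
and $\tilde{\psi}$ acts trivially on this group. By the exact sequence
$$\pi_5(W,W') \to \pi_4(W') \to \pi_4(W)\, ,$$
$\tilde{\psi}^2$ acts trivially on $\pi_4(W')$. Homotopic embeddings of $S^4$ in a $2$-connected $8$-manifold are isotopic, by Haefliger (\cite{Ha61}). So we may assume that $\tilde{\psi}$ is the identity on $S_j$ and is an oriented orthogonal bundle automorphism on its tubular neighborhood. The group of homotopy classes of such automorphisms is a quotient of $\pi_4({\rm SO}(4)) = (\Z/2)^2$. So we may assume that $\tilde{\psi}$ is the identity near $S_j$. By induction this holds for all $j$.

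The oriented mapping class group of $S$ is a quotient of the group of homotopy $8$-spheres, which is $\Z/2$ (\cite{KM63}, \cite{Ce70}). So we may also assume that $\tilde{\psi}$ is the identity on a collar of $S$. Join this collar to the $b$ tubular neighborhoods by $b$ disjoint arcs. These arcs lie in a simply connected $8$-manifold, and $\pi_1({\rm SO}(7)) = \Z/2$. So we may assume that $\tilde{\psi}$ is the identity near the arcs too.

Let $W_0$ be the union of the collar, the tubular neighborhoods and the thickened arcs. The inclusion $W_0 \subset W$ is a homology isomorphism. The closure of $W \setminus W_0$ and both of its boundary components are simply connected. So this closure is an $h$-cobordism, and hence is diffeomorphic to $M \times I$. On it, $\tilde{\psi}$ is the identity at one end and is isotopic to some $\psi^{2^n}$ at the other. Cerf's theorem now proves Lemma \ref{twopower}.
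\end{proof}

Since $g^{2^n} = g^{\pm 1}$, Lemmas \ref{handles} and \ref{twopower} prove Proposition \ref{isotopy}. Together with Proposition \ref{manifold}, this completes the proof of Theorem \ref{main}.

\section{Two concluding remarks.}\label{sect6}

Let $(M,\varphi,g)$ be as in Theorem \ref{main}, and let $T$ be the mapping torus of $g$.

\begin{remark}\label{fine}
The bundle $T \to S^1$ is a family of $G_2$-manifolds with structure group in $\Diff_0(M)$, and its map to ${\mathcal G}(M)/\Diff_0(M)$ is constant. It is not isomorphic to the constant family, because the automorphism group of $(M,\varphi)$ is finite and the monodromy $g$ is not the identity. So Joyce's moduli space is not a fine moduli space for $M$. By \cite[Section 3]{CGH25}, the conjugacy class of $I(M,\varphi)$ is constant on each path component. Hence every structure in the component of $\varphi$ has an isotopically trivial automorphism of order $3$, and the map in Theorem \ref{cgh} is not a weak homotopy equivalence.
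\end{remark}

\begin{remark}\label{product}
By Theorem \ref{main}, $T$ is diffeomorphic to $M \times S^1$. So $M \times S^1$ has a Ricci-flat metric whose universal cover is the Riemannian product $M \times \R$, and for which a generator of the deck group acts on the factor $M$ by $g$. By the uniqueness of the de Rham decomposition, this metric is not isometric to a Riemannian product with a circle.
\end{remark}

\end{document}
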